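\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nO}{n_{\mathtt O}}
\newcommand{\nL}{n_{\mathtt L}}
\newcommand{\UO}{U_{\mathtt O}}
\newcommand{\UL}{U_{\mathtt L}}
\newcommand{\CL}{C_{\mathtt L}}
\newcommand{\BSE}{\mathtt{BSE}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\title{Optimal Rates for Non-manipulable Learning in Budgeted Games}
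\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner with a budget plays a game for $T$ rounds against a strategic optimizer with $\nO$ actions. Fikioris, Sivan and Tardos showed that the learner can hold the optimizer to its Budgeted Stackelberg value up to an error of order $\sqrt{\nO T}$, while keeping $O(\sqrt T)$ regret against stationary play.

We determine the optimal exponents. Up to factors polynomial in its own number of actions and in $\log T$, a learner that knows its own payoffs can reduce the error to $\min\{\nO^{1/6}\sqrt T,\,T^{3/5}\}$ with the same regret, and neither $1/6$ nor $3/5$ can be lowered. For $\nO\le T^{3/5}$ the same rate is attainable with no knowledge of the payoffs, at the price of a factor linear in their bit length. This learner is not computationally efficient. We also give a polynomial-time learner that sharpens both original guarantees in the original model.
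\end{abstract}

\section{Introduction}

An agent that delegates its decisions to a learning algorithm becomes predictable, and a strategic \emph{optimizer} can plan around it. The damage is measured by how far the optimizer can exceed its Stackelberg value. Without budgets, low swap regret keeps this excess sublinear~\cite{DSS19,MMSS22}. A learner with a budget cannot even guarantee low external regret~\cite{MTY09}, so it needs another defense.

Fikioris, Sivan and Tardos~\cite{FST26b} provided one. In their model the optimizer has $\nO$ actions, and the learner has $\nL$ actions and a budget $\rho T$. The benchmark is the value $\BSE$ of the Budgeted Stackelberg Equilibrium. Write $\Gain$ for the optimizer's expected total utility minus $\BSE\cdot T$. Their main theorem gives a polynomial-time learner with two properties:
\begin{enumerate}
\item \emph{Non-manipulability:} $\Gain=O\big((\sqrt{\nO}\,\nL+\sqrt{\nL}/\rho)(\sqrt T+\nO)\big)$ against every adaptive optimizer.
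\item \emph{Low interval stochastic regret:} if the horizon consists of $S$ stationary intervals, the regret on each is $O(\sqrt{S\nL T}/\rho)$.
\end{enumerate}
The second bound does not involve $\nO$. The first does, and it says nothing once $\nO\ge T^{2/3}$. The learner has no control over the number of options its opponent has, so one would hope to remove $\nO$ from the first bound as well.
\begin{quote}\itshape
Can a budgeted learner guarantee a gain of $\poly(\nL)\sqrt T$ however many actions the optimizer has? If not, what is the optimal rate?
\end{quote}

\paragraph{Our results}
The answer to the first question is no, but the optimal rate is far below $\sqrt{\nO T}$. In the \emph{unknown-game} model of~\cite{FST26b}, the learner discovers its utility and cost vectors as they occur. In the \emph{known-game} model, it is given its own matrices. It never sees the optimizer's payoffs. Below, $\tilde O$ hides factors polynomial in $\nL$, $1/\rho$ and $\log T$.

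\begin{theorem}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:lower}]\label{thm:intro}
There is a budget-feasible learner with regret $O(\sqrt{\nL T\log T}/\rho)$ on every stationary interval, and with
\[
\Gain=\begin{cases}
\tilde O\big(\min\{\nO^{1/6}\sqrt T,\ T^{3/5}\}\big)&\text{in known games,}\\[2pt]
\tilde O\big(b\,\nO^{1/6}\sqrt T+\nO\big)&\text{in unknown games whose learner matrices have $b$-bit entries.}
\end{cases}
\]
No learner achieves a smaller exponent than $1/6$ or $3/5$, even in known games with $b=O(\log T)$.
\end{theorem}

The learner of Theorem~\ref{thm:intro} is given an upper bound on $\nO$ and runs in exponential time. We leave open whether the optimal rate is attainable in polynomial time, and whether the factor $b$ and the additive $\nO$ are needed in unknown games. We do not optimize the power of $\nL$. Our second result has no such caveats.

\begin{theorem}[Informal version of Theorem~\ref{thm:efficient}]
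In the unknown-game model, a polynomial-time learner achieves $\Gain=O\big(\nL\sqrt{\nO T}+(\sqrt{T\log 2\nL}+\nO)/\rho\big)$. Its regret on every stationary interval $I$ is $O\big(\sqrt{|I|\log(2\nL T/|I|)}/\rho\big)$, whatever the optimizer does outside $I$.
\end{theorem}

This regret bound removes $S$, replaces $\nL$ by $\log\nL$, and scales with the length of the interval.

\subsection{Our Techniques}

\paragraph{Where the exponents come from}
A budgeted best response is described by a pair of actions and two real numbers: a mixing weight $q$ and a dual price $\lambda$. When these are fixed, the optimizer's payoff has a linear upper bound in $O(\nL)$ dimensions, however large $\nO$ is. To keep the slack of such bounds below $\varepsilon$, we need about $1/\varepsilon$ prices but only $1/\sqrt\varepsilon$ weights, because interpolation in $q$ has second-order error. This gives $\varepsilon^{-3/2}$ cells. Bounds at successive scales differ by about $\varepsilon$ in mean, so scale $\varepsilon$ contributes noise $\sqrt{\varepsilon^{-3/2}\cdot\varepsilon T}$. Refinement can stop when $\varepsilon^{-3/2}=\nO$, which gives $\nO^{1/6}\sqrt T$, or when the noise equals $\varepsilon T$, which gives $T^{3/5}$.

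\paragraph{Thin best-response regions}
In an ill-conditioned game, the linear bounds can be arbitrarily steep. We perturb each forecast so that it lies well inside one best-response region. A steep bound is then needed only where the optimizer earns well below $\BSE$, and this deficit pays for the extra noise. The perturbation harms regret, so the learner suspends it when play looks stationary.

\paragraph{Preventing hedging}
A lower bound cannot assume that the learner responds honestly in each cell. We arrange the cells in a tree, which the optimizer traverses with random early exits. The payoffs depend on the exit points in such a way that \emph{every} learner action has positive posterior payoff for the optimizer.

\subsection{Related Work}

\paragraph{Strategizing against learners}
Unbudgeted games are studied in~\cite{BMSW18,DSS19,MMSS22,ACMMSS25}, and the BSE was introduced in~\cite{FST26a}. The closest work is~\cite{FST26b}. From it we take the forecast-and-respond design, the reserve rule, the dual-weighted errors, the construction of forecasts by simulating the environment, and the step-function representation used in Theorem~\ref{thm:efficient}.

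\paragraph{Calibration and online learning}
Reducing calibration to online learning over tests is the approach of~\cite{FP26}; see also~\cite{FV97,FH21}. Forecasts with interval guarantees for constrained agents appear in~\cite{BLR25}, against actions that are feasible in every round and with no strategic opponent. We use the weight update of~\cite{GSE14}, the dyadic intervals of~\cite{DGS15}, algorithmic chaining~\cite{GG15}, barycentric spanners~\cite{AK08}, and the parametrization of monotone graphs in~\cite{Min62}.

\paragraph{Lower bounds}
Traversing a tree with random skips is the method behind the swap-regret lower bounds of~\cite{PR24,DDFG24}, which give each node its own actions. Our learner has far fewer actions than the tree has nodes, and the nodes are distinguished by $q$ and $\lambda$ instead.

\section{Model and Definitions}

We follow~\cite{FST26b} and write $n=\nL$. The optimizer's utility, the learner's utility and the learner's cost are given by $\UO,\UL,\CL\in[0,1]^{\nO\times n}$. In round $t$ the players simultaneously choose $i_t$ and $j_t$. The learner's total cost must not exceed $\rho T$, where $\rho\in(0,1]$, and it has a null action of cost $0$. The optimizer is unbudgeted until Remark~\ref{rem:ext}.

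\paragraph{Rows and best responses}
The \emph{row} of action $i$ is $(1,\UL[i,:],\CL[i,:])\in\mathbb R^{2n+1}$. The learner observes the row $z_t$ of $i_t$ after each round. For $w\in\mathbb R^{2n+1}$, let $|w|$ be its first coordinate and $u(w),c(w)$ its other two blocks. For a distribution $f$ over rows, $z(f)$ is its mean. Let $\BR(w)$ be the set of $y\in\Delta_n$ maximizing $u(w)\cdot y$ subject to $c(w)\cdot y\le\rho|w|$. When $|w|>0$, every optimal dual multiplier lies in $[0,1/\rho]$, by the null action. The value $\BSE$ is the maximum of $x^\top\UO y$ over mixed strategies $x$ and best responses $y$ to the mean row of $x$.

The \emph{dictionary} $\cD_t$ is the set of all rows in a known game. In an unknown game it is the set of rows seen before round $t$, and we start the clock after one null round so that it is nonempty. Round $t$ is \emph{new} if $z_t\notin\cD_t$ and \emph{old} otherwise. The number $\nu$ of new rounds is $0$ in a known game and at most $\nO$ in an unknown one.

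\paragraph{The optimizer's excess payoff}
Several actions may share a row. Define
\[
g(z,y)=\max\{\UO[i,:]\,y-\BSE:\ i\text{ has row }z\}\in[-1,1].
\]
This is convex in $y$, and $|g(z,y)-g(z,y')|\le\frac12\|y-y'\|_1$. If the learner plays $y_t$, then $\Gain\le\E\sum_tg(z_t,y_t)$.

Fix a set $Z$ of rows. A linear function $\ell$ is a \emph{majorant for $y$} if $\ell\ge g(\cdot,y)$ on $Z$. On the cone generated by $Z$, LP duality gives
\begin{equation}\label{eq:ghat}
\hat g(w,y):=\max\Big\{\sum_{z\in Z}f_z\,g(z,y): f\ge0,\ \sum_z f_zz=w\Big\}=\min\{\ell(w):\ell\text{ a majorant for }y\}.
\end{equation}
The function $\hat g(\cdot,y)$ is superadditive and positively homogeneous, and it lies in $[-|w|,|w|]$. By the definition of $\BSE$,
\begin{equation}\label{eq:valid}
\hat g(w,y)\le0\quad\text{whenever }y\in\BR(w).
\end{equation}

\paragraph{Regret}
An interval $I$ is \emph{stationary} if the optimizer draws its actions in $I$ independently from a fixed $x$. The regret on $I$ is $|I|\,x^\top\UL y^\star-\E\sum_{t\in I}\UL[i_t,j_t]$, where $y^\star$ is a best response to $x$.

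\section{Forecasting Against Tests (Low Stochastic Regret)}

In this section we build a forecaster that controls regret and spending while passing one additional test. Both of our learners use it, with different tests.

\paragraph{Active rounds}
Round $t$ is \emph{active} if the spending so far is at most $t\rho-1$. Otherwise the learner plays null. In an active round it chooses a distribution over pairs $(y,\lambda)\in\Delta_n\times[0,1/\rho]$ and samples its action from the mean of $y$. A pair defines the linear functions
\[
\cL_0(z)=c(z)\cdot y-\rho|z|,\qquad
\cL_j(z)=\rho\big(u_j(z)-\lambda(c_j(z)-\rho|z|)-u(z)\cdot y\big)\quad(j\in[n]).
\]
They lie in $[-2,2]$ on rows. All are nonpositive at $z$ if $(y,\lambda)$ is an optimal primal-dual pair for $z$. Let $\cL_{j,t}$ be the mean of $\cL_j(z_t)$ over the pair chosen in round $t$. Let $\Err(I)\ge0$ be the maximum, over $j$ and over subintervals of $I$, of the sum of $\cL_{j,t}$ over active rounds.

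\begin{lemma}\label{lem:reserve}
The budget is never exceeded. The expected number of inactive rounds in an interval $I$ is at most $(\E\,\Err(I)+2\sqrt{|I|}+1)/\rho$. If $I$ is stationary, the regret on $I$ is at most $2(\E\,\Err(I)+\sqrt{|I|}+1)/\rho$.
\end{lemma}
\begin{proof}
By induction, the spending through round $t$ is at most $t\rho$. Let $I=(t_1,t_2]$ and let $\tau$ be its last inactive round. The spending in $(t_1,\tau]$ exceeds $(\tau-t_1)\rho-1$. So $\rho$ times the number of inactive rounds is at most $1$ plus the sum of $\CL[i_t,j_t]-\rho$ over the active rounds of $(t_1,\tau]$. This sum is at most $\Err(I)$ plus the maximum of a martingale with increments in $[-1,1]$. That maximum has mean at most $2\sqrt{|I|}$ by Doob's inequality.

In an active stationary round, the conditional mean of $\sum_jy^\star_j\cL_{j,t}/\rho$ is at least the regret of the round, because $\lambda\ge0$ and $x^\top\CL y^\star\le\rho$. An inactive round adds at most $1$.
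\end{proof}

\paragraph{The forecaster}
A \emph{forecast} is a distribution $f$ on $\cD_t$. The forecaster is called in some active rounds, chosen on the basis of the past. Each call supplies two things:
\begin{itemize}
\item a \emph{$\kappa$-accurate response rule} $f\mapsto(y(f),\lambda(f))$, meaning that $\cL_j(z(f))\le\kappa\le1$ for all $j$ and $f$;
\item a \emph{test} $M_t(z,f)\in[-1,1]$ with $\E_{z\sim f}M_t(z,f)\le0$. We set $M_t=-1$ for $z\notin\cD_t$.
\end{itemize}
The forecaster keeps a set of experts. One has payoff $M_t$, interval $D=[T]$ and initial weight $w_0=1$. For each dyadic interval $D\subseteq[T]$ and each $j\in\{0,\dots,n\}$, another has payoff $(\cL_j-\kappa)/3$ and $w_0=(|D|/T)^2/(n+1)$. The initial weights sum to at most $3$. Each expert has rate $\eta=\min\{1/4,\sqrt{\ln(3/w_0)/|D|}\}$. A call in round $t$ proceeds as follows.
\begin{enumerate}
\item Let $H_t(z,f)$ be the average payoff of the experts with $t\in D$, weighted by $w\eta$, where $w$ is the current weight.
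\item Find a finitely supported $F_t$ with $H_t(z,F_t):=\E_{f\sim F_t}H_t(z,f)\le1/T$ for all $z\in\cD_t$. Play the response to $f\sim F_t$.
\item Set $v_t=\max\{0,H_t(z_t,F_t)\}$. For each expert with $t\in D$ and payoff $h$, multiply its weight by $1+\eta(h(z_t,F_t)-v_t)$.
\end{enumerate}
For step 2, run multiplicative weights on $\cD_t$, giving the iterate $f$ the gain vector $H_t(\cdot,f)$. Every iterate earns $\E_{z\sim f}H_t(z,f)\le0$. Hence the uniform distribution on $O(T^2\log2|\cD_t|)$ iterates works. Outside the calls we set $v_t=0$.

\begin{lemma}\label{lem:master}
The forecaster satisfies the following.
\begin{enumerate}
\item[(a)] The sum of $M_t(z_t,F_t)$ over the old calls is at most $2\nu+O(\sqrt T)$.
\item[(b)] The calls contribute to $\Err(I)$ at most $\kappa\cdot\#\{\text{calls in }I\}+3\sum_{t\in I}v_t+O\big(\sqrt{|I|\log(2nT/|I|)}\big)$.
\item[(c)] We have $\sum_tv_t\le\nu+1$. If $I$ is stationary, then $\E\sum_{t\in I}v_t=O(\sqrt{|I|\log2n})$.
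\end{enumerate}
\end{lemma}

The second half of (c) is what keeps $\nO$ out of the regret. A row can be new without being far outside the dictionary in the direction that matters.

\begin{proof}
The total weight never increases, and $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$. So each expert satisfies
\[
\sum_{\text{calls in }D}(h(z_t,F_t)-v_t)\le\min\big\{|D|,\ \ln(3/w_0)/\eta+4\eta|D|\big\}=O\big(\sqrt{|D|\ln(3/w_0)}\big).
\]
Every interval is a disjoint union of dyadic intervals, at most two of each length, which gives (b). We have $v_t\le1/T$ in old rounds and $v_t\le1$ in new ones. This gives (a) and the first half of (c).

The experts other than the test contribute to $H_t(z,F_t)$ an affine function of $(u(z),c(z))$, whose linear part $\phi_t$ has $\|\phi_t\|_1\le1$. The test takes its minimum value on new rows. Therefore
\[
v_t\le1/T+\big(\phi_t\cdot z_t-\max_{z\in\cD_t}\phi_t\cdot z\big)_+ .
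\]
Suppose that $\tau\ge1$ rounds of a stationary $I$ have passed. Their rows lie in $\cD_t$, so the conditional mean of the last term is at most
\[
\sup_{\|\phi\|_1\le1,\ |a|\le1}\Big\{\E(\phi\cdot z-a)_+-\frac1\tau\sum_{s\in I,\,s<t}(\phi\cdot z_s-a)_+\Big\}.
\]
By symmetrization, contraction and Massart's lemma~\cite[Ch.~26]{SB14}, this has mean $O(\sqrt{\log(2n)/\tau})$. Sum over $\tau$.
\end{proof}

\subsection{A Polynomial-Time Learner}

\begin{theorem}\label{thm:efficient}
In the unknown-game model there is a budget-feasible learner, running in time $\poly(T,n)$, with
\[
\Gain=O\big(n\sqrt{\nO T}+(\sqrt{T\log2n}+\nO)/\rho\big)
\]
against every optimizer, and with regret $O\big(\sqrt{|I|\log(2nT/|I|)}/\rho\big)$ on every stationary interval $I$.
\end{theorem}
\begin{proof}
Call the forecaster in every active round. Respond with an optimal primal-dual pair whose $y$ is supported on a pair $J$ of actions, with mixing weight $q$. Then $\kappa=0$, and the regret bound follows from Lemmas~\ref{lem:reserve} and~\ref{lem:master}. The same lemmas bound the expected number of inactive rounds by $O((\sqrt{T\log2n}+\nO)/\rho)$.

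Extend $q\mapsto g(z,(J,q))$ linearly on $[-1,0]$ so that it vanishes at $-1$. As in~\cite[Section~4]{FST26b}, it then equals $\langle G^\star_{z,J},\one_{\cdot\le q}\rangle$ in $L^2([-1,1])$, where the derivative $G^\star_{z,J}$ has norm at most $\sqrt2$. For each $z$ and $J$, keep a function $G_{z,J}$ in the ball of radius $\sqrt2$, initially zero. Use the test
\[
M_t(z,f)=\tfrac14\big\langle G_{z,J(f)}-\E_{z'\sim f}G_{z',J(f)},\ \one_{\cdot\le q(f)}\big\rangle .
\]
In an old round $M_t(z_t,F_t)$ is linear in $G$, and its gradient has norm at most $1/2$. Update each of the at most $\nO n^2$ blocks by projected gradient ascent with its own adaptive step size. The regret of a block is $O\big((\sum_t\|\nabla_t\|^2)^{1/2}\big)$, where $\nabla_t$ is its gradient~\cite[Ch.~4]{Ora19}. By Cauchy--Schwarz, the total regret is $O(n\sqrt{\nO T})$.

At $G=G^\star$ the test is at least $g(z,y(f))/4$, by~\eqref{eq:valid}. So Lemma~\ref{lem:master}(a) bounds the gain in old active rounds by $O(n\sqrt{\nO T}+\nu)$. Every other round adds at most $1$. All $G_{z,J}$ are step functions with $\poly(T)$ steps, which gives the running time.
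\end{proof}

\section{Smoothed Responses and Their Brackets}

In this section we define a perturbed response rule, and show that under it $g$ can be bounded at accuracy $\varepsilon$ using about $\varepsilon^{-3/2}$ linear functions. Fix $\delta\in[T^{-1/2},1/(20n)]$.

\paragraph{Coordinates}
The learner keeps a basis $z^1,\dots,z^d$ of the span of the dictionary, consisting of dictionary rows. It maintains the invariant that every dictionary row has coordinates in $[-2,2]$. A row outside the span is added to the basis. A row with a larger coordinate is swapped in, which at least doubles the volume spanned by the basis.

An \emph{epoch} is a maximal run of rounds with one basis, and $E$ is the number of epochs. In a known game, $E=1$. Suppose instead that all entries of $\UL,\CL$ are multiples of $2^{-b}$ with $b\ge1$. The volume then lies in $[2^{-bd},(2n+1)^{d/2}]$, so $E=O(n^2(b+\log n))$. Within an epoch we identify the span with $\mathbb R^d$, so that $|w|$ is the sum of the coordinates of $w$.

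\paragraph{Types}
The \emph{pure type} $j$ is optimal at $w$ if $c_j(w)\le\rho|w|$ and $j$ maximizes $u_j(w)$. For a pair $J=(j_1,j_2)$, define the linear functions
\[
\alpha_j=u_j-u_{j_1},\quad\beta_j=c_j-c_{j_1},\quad\alpha=\alpha_{j_2},\quad\beta=\beta_{j_2},\quad\gamma=\rho|\cdot|-c_{j_1}.
\]
The \emph{pair type} $J$ is optimal at $w$ if, evaluated at $w$,
\[
\beta>0,\qquad0\le\gamma\le\beta,\qquad\alpha\ge0,\qquad\alpha\beta_j-\alpha_j\beta\ge0\ \text{ for all }j.
\]
Let $y_J(q)$ put weight $q$ on $j_2$ and $1-q$ on $j_1$. With $q(w)=\gamma/\beta$ and $\lambda(w)=\alpha/\beta$, the pair $(y_J(q(w)),\lambda(w))$ is then primal-dual optimal. By LP duality, some type is optimal at every nonzero $w$ in the cone of the rows. Optimality of a type depends only on the signs of a set $\Pi$ of $O(n^3)$ polynomials of degree at most two. We include every $\beta$ in $\Pi$.

\begin{lemma}\label{lem:smooth}
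There is $r=\delta/\poly(n)\le\delta/2$ such that every $z\in\mathbb R^d$ has a point $z'\in z+\delta[1,2]^d$ with the following property. Each $\pi\in\Pi$ either vanishes identically or satisfies $\pi(w)/\pi(z')\in[1/2,3/2]$ throughout the \emph{box} $\|w-z'\|_\infty\le r$.
\end{lemma}
\begin{proof}
Let $Q=z+\delta[1,2]^d$ and $\|\pi\|=\sup_Q|\pi|$. The Brudnyi--Ganzburg inequality~\cite{BG73} states that for a convex body $Q\subset\mathbb R^d$, a subset $Q'$ of positive measure and a polynomial of degree at most $k$,
\[
\sup_Q|\pi|\le(4d\,\mathrm{vol}\,Q/\mathrm{vol}\,Q')^k\sup_{Q'}|\pi|.
\]
So for nonzero $\pi$, the set $\{|\pi|\le t\|\pi\|\}$ occupies at most a $4d\sqrt t$ fraction of $Q$. With $t=(8d|\Pi|)^{-2}$, some $z'\in Q$ avoids all these sets. By Markov's polynomial inequality, the first and second partial derivatives of $\pi$ on $Q$ are $O(\|\pi\|/\delta)$ and $O(\|\pi\|/\delta^2)$. A small constant times $t\delta/d$ therefore works for $r$.
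\end{proof}

\paragraph{The smoothed rule}
Given $f$, take $z'$ for $z=z(f)$ and choose a type optimal at $z'$. It is optimal on the whole box. For a pure type $j$, play $j$ with $\lambda=0$ and $q=0$. For a pair type, play $y_J(q)$ with $\lambda=\lambda(z')$, where $q$ is $q(z')$ rounded down to a multiple of $\delta$. This rule is $5d\delta$-accurate. We regard a response as a type together with $q$, and write $\E_fm$ for $\E_{z\sim f}\,m(z,y(f))$.

\subsection{Few Linear Pieces Suffice}

A \emph{piece} consists of a type, an interval $[q_1,q_2]\subseteq[0,1]$ and two linear functions $\ell_1,\ell_2$. The endpoints and the coefficients are multiples of $\delta$, and the coefficients lie in $[-1,10/\delta]$. At a row $z$ and a response of that type with $q=w_1q_1+w_2q_2$ (a convex combination), its value is $w_1\ell_1(z)+w_2\ell_2(z)$. At other responses its value is $+\infty$. Let $\mathcal M_k$ consist of the minima of the constant $1$ and at most $A2^{3k/2}$ pieces, truncated below at $-1$.

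\begin{proposition}\label{prop:brackets}
There are $A=\poly(n,\log T)$ and $K$ with $\delta/A\le2^{-K}\le\delta$ such that the following holds. Fix an epoch, its final dictionary $Z$, and a finite set of forecasts on $Z$. There are numbers $\Delta(f)\ge\delta$ and functions $m_k\in\mathcal M_k$ with $1=m_0\ge m_1\ge\dots\ge m_K\ge g$ on $Z$, such that every forecast $f$ in the set satisfies
\[
\E_fm_k\le A2^{-k}\Delta(f)/\delta\quad(0\le k\le K),\qquad\E_fm_K\le A\delta-\Delta(f)/2 .
\]
\end{proposition}

The number $\Delta(f)$ measures the optimizer's deficit near $f$. The coarse bounds are allowed to be loose only where the finest bound certifies a deficit.

\begin{proof}
For a forecast with mean $z$, put $z^+=z+\frac\delta2(1,\dots,1)$. If $w$ lies in its box, then $w-z^+$ has nonnegative coordinates with sum at most $2d\delta$. Hence
\begin{equation}\label{eq:dominate}
\hat g(w,y)\ge\hat g(z^+,y)-2d\delta .
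\end{equation}
The same holds for convex combinations of such pairs $(z^+,w)$. Note also that every majorant has coefficients $\ell(z^i)\ge-1$.

\emph{Step 0: pure types.} The points at which the pure type $j$ is optimal form a convex set. By~\eqref{eq:ghat}, \eqref{eq:valid} and LP duality, one majorant for $j$ has $\ell(z')\le0$ for all forecasts of this type. Then $\ell(z)\le2d\delta$, and its coefficients are at most $2/\delta$. We use this function at every level and set $\Delta(f)=\delta$.

\emph{Step 1: geometry of a pair type.} Group the other forecasts into \emph{classes}, by their pair $J$ and the power of two $s$ with $\beta(z')\in[s,2s)$. Positivity of $\beta$ on the box gives $r\|\beta\|_1\le\beta(z')\le3\|\beta\|_1$, so there are $O(n^2\log(1/r))$ classes. Fix one, and equip $\mathbb R^d$ with the Euclidean norm
\[
\|w\|^2=\|w\|_2^2+(\gamma(w)^2+\beta(w)^2)/s^2 .
\]
Each $z'$ in the class has norm at most $R=5\sqrt d$, and the ball of radius $r$ around it lies in its box. The boxes lie in the convex cone $\mathcal C$ of those $w\in\mathrm{cone}(Z)$ with $0\le\gamma(w)\le\beta(w)$ and $\beta(w)\ge s|w|/4$. For $q\in[0,1]$ define
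\[
\sigma_q=(q\beta-\gamma)/s,\qquad\Gamma_q(w)=\hat g(w,y_J(q))-4|\sigma_q(w)| .
\]
Then $|\sigma_q(w)|\le\sqrt2\|w\|$, and $\Gamma_q$ is superadditive and positively homogeneous. If $J$ is optimal at $w\in\mathcal C$, then $\hat g(w,y_J(q))\le|w|\,|q-q(w)|\le4|\sigma_q(w)|$, so $\Gamma_q(w)\le0$.

Identify linear functions with vectors through this norm. Let $a_0(\lambda)$ be the unit vector along $\lambda\beta-\alpha$. For $j\ge1$, let $a_j(\lambda)$ be the unit vector along the component of $\lambda\beta_j-\alpha_j$ orthogonal to $a_0(\lambda)$. Each is $0$ if the vector in question vanishes. We use two facts.
\begin{enumerate}
\item[(i)] If $0\ne w\in\mathcal C$, $\lambda\ge0$, $\langle a_0(\lambda),w\rangle=0$ and $\langle a_j(\lambda),w\rangle\ge0$ for all $j\ge1$, then $J$ is optimal at $w$. This restates the definition.
\item[(ii)] At $\lambda=\lambda(z')$ we have $\langle a_0(\lambda),z'\rangle=0$, and $\langle a_j(\lambda),z'\rangle\ge r$ for each nonzero $a_j(\lambda)$ with $j\ge1$. Indeed, $z'-ra_j(\lambda)$ lies in the box and has the same price $\lambda$.
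\end{enumerate}
Apart from $O(1)$ values of $\lambda$, each orthonormal coordinate of $a_j(\lambda)$ is zero or has the form $P(\lambda)/\sqrt{Q(\lambda)}$, with polynomials of degree at most $6$. It therefore has $O(1)$ monotone pieces. Let $V(\lambda)$ be the total variation on $[0,\lambda]$ of all coordinates of $a_0,\dots,a_n$. Then $V=O(nd)$ and $\|a_j(\lambda)-a_j(\lambda')\|\le|V(\lambda)-V(\lambda')|$.

A \emph{level-$k$ cell} is the set of forecasts in the class with a given value of $\lfloor2^kV(\lambda(z'))\rfloor$. There are $O(nd2^k)$ of them. Let $K$ be the least integer with $2^{-K}\le r/(4R)$.

\emph{Step 2: the slack of a cell.} For a cell $C$ define
\[
\mu(C,q)=\max\big\{\hat g(\bar z^+,y_J(q))-4|\sigma_q(\bar z')|\big\},
\]
where $(\bar z^+,\bar z')$ ranges over convex combinations of the pairs $(z^+,z')$ of $C$. Let $C$ have level $K$, let $C'\supseteq C$ have level $k$, and put $\Delta=\delta+\max\{0,-\mu(C,q)\}$. We claim that
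\begin{equation}\label{eq:slack}
\mu(C,q)\le4d\delta,\qquad\mu(C',q)\le\poly(n)\,2^{-k}\Delta/\delta .
\end{equation}
Evaluate all $a_j$ at the price of one forecast in $C$. Let $(\bar z^+,\bar z')$ attain $\mu(C,q)$, and let $w$ be any convex combination of the points $z'$ of $C'$. Each $a_j$ is zero on all of $C$ or on none of it. So by (ii), for every nonzero $a_j$ with $j\ge1$,
\[
|\langle a_0,\bar z'\rangle|\le r/4,\quad\langle a_j,\bar z'\rangle\ge3r/4,\quad|\langle a_0,w\rangle|\le2^{-k}R,\quad\langle a_j,w\rangle\ge-2^{-k}R .
\]
For $0\le t\le2^kr/(4R)$, let $w^\circ=\bar z'-\langle a_0,\bar z'+tw\rangle a_0$. It is within $r/2$ of $\bar z'$, so it is a convex combination of box points. Thus $w^\circ\in\mathcal C$, and~\eqref{eq:dominate} gives $\Gamma_q(w^\circ)\ge\mu(C,q)-4d\delta$. The point $w^\circ+tw$ satisfies (i). Therefore
\[
0\ge\Gamma_q(w^\circ+tw)\ge\mu(C,q)-4d\delta+t\,\Gamma_q(w).
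\]
Taking $t=0$ gives the first claim. Taking $t$ maximal gives the second, since $\mu(C',q)\le\max_w\Gamma_q(w)+2d\delta$ by~\eqref{eq:dominate}.

For a forecast that lies in $C$ and plays $q$, we define $\Delta(f)$ to be this $\Delta$.

\emph{Step 3: interpolation in $q$.} Fix a level-$k$ cell $C$, and a weight $q$ played by one of its forecasts. By LP duality there are a majorant $\ell_q$ for $y_J(q)$ and $\theta_q\in[-1,1]$ such that
\[
\ell_q(z^+)\le\mu(C,q)+4\theta_q\sigma_q(z')\quad\text{for every forecast in }C.
\]
A forecast that plays $q$ has $|\sigma_q(z')|\le2\delta$. It follows that $|\mu(C,q)|\le3$ and $\ell_q(z^+)\le3$, so the coefficients of $\ell_q$ are at most $9/\delta$.

Split $[-3,3]$ into $[-\delta,\delta]$ and $O(\log T)$ dyadic ranges. The top $\bar\mu$ of the range containing $\mu$ is at most $2\delta+\max\{2\mu,\mu/2\}$. Group the weights $q$ by the range of $\mu(C,q)$ and by $\lfloor2^{k/2}(q+\theta_q)\rfloor$. There are $O(2^{k/2}\log T)$ groups.

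For each group, let $q_1,q_2$ be its smallest and largest weights, and interpolate between $\ell_{q_1}$ and $\ell_{q_2}$. For $q=w_1q_1+w_2q_2$, the function $\ell=w_1\ell_{q_1}+w_2\ell_{q_2}$ is a majorant for $y_J(q)$, by convexity of $g$. Since $xy\le(x+y)^2/4$, we have $(q_2-q_1)(\theta_{q_2}-\theta_{q_1})\le2^{-k}/4$. So at a forecast of $C$ whose weight $q$ is in the group,
\[
\ell(z^+)\le\bar\mu+\frac{4\beta(z')}s\Big(\delta+w_1w_2(q_2-q_1)(\theta_{q_2}-\theta_{q_1})\Big)\le\bar\mu+8\delta+2^{-k}.
\]
Moreover $\ell(z)\le\ell(z^+)+d\delta/2$.

Finally, add $2d\delta$ to every coefficient and round it up to a multiple of $\delta$. On $Z$ this raises each function by an amount in $[0,4d\delta]$. Let $m_k$ be the minimum of $1$ and all pieces of levels $1,\dots,k$. It uses at most $\poly(n,\log T)\,2^{3k/2}$ pieces, and the two required bounds follow from~\eqref{eq:slack}.
\end{proof}

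\section{Chaining (Low Manipulability)}

In this section we turn Proposition~\ref{prop:brackets} into a test and assemble the learner. From now on $\nO$ denotes the upper bound given to the learner. Set
\[
N=\min\{\nO,T^{3/5}\},\qquad\delta=N^{1/6}/\sqrt T .
\]
If $\delta>1/(20n)$, the gain bound we are aiming for is trivial, and we use the learner of Theorem~\ref{thm:efficient}.

\paragraph{The links}
Let $k^\star=\min\{K,\,1+\lceil\frac23\log_2\nO\rceil\}$, so that $2^{k^\star/2}\le\poly(n)\,N^{1/3}$. If $k^\star<K$, replace $m_{k^\star}$ by $\min\{m_{k^\star-1},g^+\}$. Here $g^+\le g+\delta$ is obtained by rounding the entries of $\UO-\BSE$ up to multiples of $\delta$. It is specified by $O(\nO n\log(nT))$ bits: for each optimizer action, its rounded payoffs and the position of its row in the order of arrival in the dictionary.

In either case $g\le m_{k^\star}$ and $\E_fm_{k^\star}\le(A+1)\delta-\Delta(f)/2$. Each link $\phi_k=m_k-m_{k-1}$ with $k\le k^\star$ belongs to a class $\Phi_k$ that is known at the start of the epoch. Its members take values in $[-2,2]$, and $\ln|\Phi_k|\le\poly(n,\log T)\,2^{3k/2}$.

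\paragraph{The test}
Let $\eta_k=2^k\delta/(10Ak^\star)\le1/10$. For $\phi\in\Phi_k$ define
\[
X_\phi(z,f)=\exp\Big(\eta_k\big(\phi(z,y(f))-\E_f\phi\big)-\eta_k^2\,\E_f\phi^2\Big).
\]
Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E_{z\sim f}X_\phi\le1$. Also $|X_\phi-1|\le6\eta_k$. Give each $\phi$ weight $1$ at the start of every epoch, and multiply it by $X_\phi(z_t,F_t)$ after each old call. Let $M^{(k)}_t$ be the weighted average of $(X_\phi-1)/\eta_k$ over $\Phi_k$. The test is $M_t=\sum_kM^{(k)}_t/(6k^\star)$.

\begin{lemma}\label{lem:chain}
With the smoothed rule and this test, the sum of $\E_{f\sim F_t}\,g(z_t,y(f))$ over all calls is at most $\poly(n,\log T)(E\delta T+\nu)$.
\end{lemma}
\begin{proof}
Fix an epoch. Sums over $t$ below run over its old calls. Each such call multiplies the total weight of $\Phi_k$ by $1+\eta_kM^{(k)}_t(z_t,F_t)$. By Jensen's inequality, every $\phi\in\Phi_k$ therefore satisfies, on every path,
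\begin{equation}\label{eq:link}
\sum_t\E_{f\sim F_t}\big[\phi(z_t,y(f))-\E_f\phi-\eta_k\E_f\phi^2\big]\le\frac{\ln|\Phi_k|}{\eta_k}+\sum_tM^{(k)}_t(z_t,F_t).
\end{equation}
Apply Proposition~\ref{prop:brackets} to the forecasts used in the epoch. Put $\Delta^*(f)=(A+1)\delta-\E_fm_{k^\star}\ge\Delta(f)/2$. The links are nonpositive, so
\[
\E_f\phi_k^2\le2\,\E_f(m_{k-1}-m_{k^\star})\le2\big(4A2^{-k}/\delta+1\big)\Delta^*(f)\le10A2^{-k}\Delta^*(f)/\delta .
\]
Hence $\sum_k\eta_k\E_f\phi_k^2\le\Delta^*(f)$: the deficit pays for the variance. Sum~\eqref{eq:link} over the links, which telescope, and use $\E_fm_{k^\star}+\Delta^*(f)=(A+1)\delta$. This gives
\[
\sum_t\E_{f\sim F_t}\,g(z_t,y(f))\le\sum_t(A+1)\delta+\sum_k\frac{\ln|\Phi_k|}{\eta_k}+6k^\star\sum_tM_t(z_t,F_t).
\]
The middle term is at most $\poly(n,\log T)\,N^{1/3}/\delta=\poly(n,\log T)\,\delta T$. Sum over epochs, apply Lemma~\ref{lem:master}(a), and add $1$ for each new round.
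\end{proof}

\subsection{Suspending the Smoothing}

Smoothing can cost the learner order $\delta$ per round, which is too much on a long stationary interval. We therefore divide the active rounds into consecutive blocks of two kinds. Let $L_0=\lceil1/(n\delta^2)\rceil$ and $\Theta=C\sqrt{n\log T}$ for a large constant $C$.
\begin{itemize}
\item A \emph{robust block} consists of $L_0$ calls to the forecaster, with the rule and test above. The forecaster keeps its state between blocks. The first block is robust.
\item After any completed block, of length $L$ and with empirical row distribution $\hat f$, a \emph{lazy block} starts. It plays one optimal primal-dual pair for $z(\hat f)$ for $2L$ active rounds. It is \emph{aborted} as soon as some halfspace $H$ has $|\sum_t(\one[z_t\in H]-\hat f(H))|>\Theta\sqrt L$, where the sum is over the block so far. A robust block follows an abort.
\end{itemize}

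\begin{lemma}\label{lem:lazy}
A lazy block contributes $O(\Theta\sqrt L)$ to $\sum_tg(z_t,y_t)$ and to $\Err(I)$, for any $I$.
\end{lemma}
\begin{proof}
A linear function clipped to $[-2,2]$ is, up to a constant, an integral of halfspace indicators. So over any subinterval of the block, the sum of its values differs from the sum of its means under $\hat f$ by $O(\Theta\sqrt L)$. Apply this to each $\cL_j$. Apply it also to $\min\{1,\ell\}\ge g$, where $\ell$ is a majorant on all rows of the game with $\ell(z(\hat f))\le0$; this exists by~\eqref{eq:ghat} and~\eqref{eq:valid}. All these functions have nonpositive mean under $\hat f$.
\end{proof}

\subsection{Putting Everything Together}

\begin{theorem}\label{thm:main}
The learner above never exceeds its budget and guarantees the following.
\begin{enumerate}
\item \textbf{Non-manipulability:} against every adaptive optimizer,
\[
\Gain\le\frac{\poly(n,\log T)}{\rho}\cdot\begin{cases}\min\{\nO^{1/6}\sqrt T,\ T^{3/5}\}&\text{in a known game,}\\[2pt] b\,\nO^{1/6}\sqrt T+\nO&\text{in an unknown game with $b$-bit }\UL,\CL .\end{cases}
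\]
\item \textbf{Low interval stochastic regret:} in both models, the regret on every stationary interval is $O(\sqrt{nT\log T}/\rho)$, whatever the optimizer does outside it.
\end{enumerate}
\end{theorem}
\begin{proof}
The parameters $L\ge L_0$ of the lazy blocks are the lengths of distinct blocks. So $\sum\sqrt L\le T/\sqrt{L_0}\le\sqrt n\,\delta T$. By Lemmas~\ref{lem:master} and~\ref{lem:lazy}, $\Err([T])\le\poly(n,\log T)\,\delta T+O(\nu)$, and Lemma~\ref{lem:reserve} then bounds the number of inactive rounds. Adding Lemmas~\ref{lem:chain} and~\ref{lem:lazy} gives
\[
\Gain\le\poly(n,\log T)\,(E\delta T+\E\nu)/\rho ,
\]
with $E$ replaced by its upper bound. This is the first claim.

Let $I$ be stationary. Whether a round is active is decided before its row is drawn, so the rows of the active rounds of $I$ form an initial segment of an i.i.d.\ sequence. Halfspaces have VC dimension $O(n)$. By the Vapnik--Chervonenkis inequality~\cite{VC71} and a union bound, the following holds with probability at least $1-1/T$: in every run of $s\le T$ consecutive terms, the count of every halfspace is within $\Theta\sqrt s/4$ of its mean.

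On this event, a lazy block whose predecessor lies in $I$ is not aborted during $I$, because its discrepancy is at most $\Theta(\sqrt{2L}+2\sqrt L)/4<\Theta\sqrt L$. So all blocks meeting $I$, except the first three, are lazy and have doubling lengths. The lazy blocks therefore contribute $O(\Theta\sqrt T)$ to $\Err(I)$. There are at most $3L_0$ calls in $I$, and $5d\delta\cdot3L_0=O(1/\delta)=O(\sqrt T)$. Lemma~\ref{lem:master} now gives $\E\,\Err(I)=O(\Theta\sqrt T)$, and Lemma~\ref{lem:reserve} finishes the proof.
\end{proof}

\begin{remark}\label{rem:ext}
Theorems~\ref{thm:efficient} and~\ref{thm:main} hold for every $\UO$. The Lagrangian reduction of~\cite[Section~7]{FST26b} therefore extends them to an optimizer with budget $\rho_{\mathtt O}T$ and its two-phase BSE, at the cost of a factor $O(1/\rho_{\mathtt O})$ in the gain.
\end{remark}

\section{The Exponents Are Optimal}

In this section we prove the matching lower bound. The notation introduced here is local.

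\begin{theorem}\label{thm:lower}
For every $\eta>0$ there are $C,c>0$ such that the following holds whenever $C\le N\le T^{3/5}$. There are matrices $\UL,\CL$ with $\nO\le N$, $\nL\le CN^\eta\log T$, $\rho=1/2$ and $b\le C\log T$, such that for every learner, some $\UO$ and some oblivious optimizer achieve
\[
\Gain\ge c\,N^{1/6-\eta}\sqrt T .
\]
This holds even if the learner knows $\UL,\CL$, observes $i_t$, and ignores its budget.
\end{theorem}

Since $\eta$ is arbitrary, the theorem rules out both $\poly(\nL,b,\log T)\,\nO^a\sqrt T$ with $a<1/6$, and $\poly(\nL,b,\log T)\,T^a$ with $a<3/5$.

We draw $\UO$ at random. We show that $\BSE\le1/2$ for every draw, while in each round of a long traversal every learner action gives the optimizer more than $1/2$ in posterior expectation.

\subsection{The Game}

Fix a depth $h$, and let $C_h,c_h>0$ denote constants that depend only on $h$. Let $C_1=600\cdot64^h$, and let $K$ be a power of two with $K^2\ge96(C_1+3)$. Let $\ell\ge2$ be a power of two with $T\ge C_h\ell^{5h}$. Put
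\[
m=\ell^3,\qquad W_s=(K\ell)^{-s},\qquad D_s=W_s^2,\qquad R=\lfloor T/m^h\rfloor .
\]
Let $\varepsilon$ be the largest power of two at most $D_h/(16h)$, and let $r=\varepsilon/2$, so that $Rr\ge1$. Let $\theta=1/(12\sqrt{Rr})$. Let $\beta$ and $\zeta$ be the largest powers of two at most $r\theta/(4C_1+4)$ and $T^{-4}$ respectively, and let $\tau=\zeta^4$. Then $\beta\ge c_h\ell^{h/2}/\sqrt T$. Terms of size $O_h(\ell^6\zeta)$ are an arbitrarily small fraction of $\beta$, and we write them as $o(\beta)$.

\paragraph{The optimizer's actions}
A \emph{leaf} is a string $v\in\{0,\dots,m-1\}^h$. Its \emph{price digits} are $d_s(v)=v_s\bmod\ell^2$. Define
\[
\chi_v=\sum_{s=1}^hW_{s-1}\frac{v_s}m,\qquad q_v=\frac12+\frac{\chi_v}8,\qquad\lambda_v=\frac12+\sum_{s=1}^hD_s\,d_s(v).
\]
Both $q_v$ and $\lambda_v$ lie in $[1/2,3/4]$. If the price digits of $v,v'$ first differ at level $s$, then $\lambda_v-\lambda_{v'}$ has the sign of $d_s(v)-d_s(v')$, and
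\begin{equation}\label{eq:gap}
D_s/2\le|\lambda_v-\lambda_{v'}|\le2D_{s-1}/K^2 .
\end{equation}
The optimizer has actions $(v,\xi)$ with $\xi\in\{0,1,-1\}$, and one \emph{neutral} action. Put $\omega=-\varepsilon$ if $\xi=0$, and $\omega=1$ otherwise.

\paragraph{The learner's actions}
The null action has utility and cost $0$. The learner also has an \emph{anchor} and several \emph{paid} actions, each paid action $j$ being given by two functions $e_j,a_j$ of $(v,\xi)$. Against the neutral action, the anchor and the paid actions have utility and cost $1/2$. Against $(v,\xi)$ they have
\[
\begin{array}{lll}
\text{anchor:}&\text{utility }\frac12,&\text{cost }\frac12-\frac{q_v}8;\\[3pt]
\text{paid }j:&\text{utility }\frac12+\frac18\big(\lambda_v(1+\tau e_j)+\tau a_j\big),&\text{cost }\frac12-\frac{q_v}8+\frac18(1+\tau e_j).
\end{array}
\]
There are two kinds of paid action.
\begin{itemize}
\item A \emph{bet} $(s,l,\varsigma)\in[h]\times\{0,\dots,m-1\}\times\{\pm1\}$ has $e=0$ and $a=\zeta(\omega\one[v_s=l]+\xi\varsigma)$.
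\item A \emph{guard} $(s,d,c,\mu)$, with $s\in[h]$ and $0\le d<\ell^2$, has
\[
e=64^{-s}\sign(d_s(v)-d),\qquad a=-\beta+\zeta(\one_c-\tfrac12)-\zeta^2\one_c\,(v_s/m-\mu)^2 .
\]
Here $c$ is a value of the \emph{window} $(v_{\max\{1,s-4\}},\dots,v_{s-1})$, and $\one_c$ indicates that $v$ has this window. There is also a guard $(s,d,\bot)$ with the same $e$ and with $a=-\beta$.
\end{itemize}
The number $\mu$ ranges over a grid of $O(m^2\log T)$ multiples of $\zeta$ in $[0,1]$. The grid has a point within $\mathrm{dist}(t,\mathbb Z/m)/(16m)+\zeta$ of every $t\in[0,1]$; to build it, use $O(m)$ points at each dyadic distance from each multiple of $1/m$. In total, $\nO=3\ell^{3h}+1$, $\nL\le C_h\ell^{20}\log T$ and $b\le C_h\log T$.

\paragraph{The optimizer's payoffs}
Draw independently a uniform sign $\sigma_v$ for each leaf, and a uniform $S_u\in\{0,\dots,m-1\}$ for each string $u$ of length less than $h$. Define
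\[
o_s(v)=\frac{(m-1)/2-S_{v_{<s}}}{m},\qquad\psi_s(v)=\frac{v_s}{2m}+o_s(v)\in[-1,1],\qquad\psi_v=\sum_{s=1}^hW_{s-1}\psi_s(v).
\]
Let $G$ be zero on the neutral action. On $(v,\xi)$, let $G$ equal $1$ against null, $-q_v(\psi_v-\beta)$ against the anchor, and $(1-q_v)(\psi_v-\beta)+B_j$ against paid $j$, where
\begin{align*}
B_{(s,l,\varsigma)}&=-\varsigma\xi\,\one[\sigma_v\ne\varsigma]-h(m-1)\,\omega\one[v_s=l]-C_1\beta,\\
B_{(s,d,c,\mu)}&=\beta+m^2D_{s-1}\one_c\,(\mu-v_s/m)\,\psi_s(v),\qquad B_{(s,d,\bot)}=\beta .
\end{align*}
Then $|G|\le C_h\ell^6$, and we set $\UO=\frac12+G/(2C_h\ell^6)$.

\subsection{The Stackelberg Value Is at Most $1/2$}

Fix the hidden variables and a mixed strategy of the optimizer. If it is purely neutral, its payoff under $G$ is $0$. Otherwise, let $\E$ and $\Pr$ refer to the strategy conditioned on non-neutral actions, and put $\Lambda=\E\lambda_v$ and $\bar q=\E q_v$.

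In the cost-utility plane, the anchor costs less than $\rho$ and every paid action costs more. The slope from the anchor to paid action $j$ is
\[
\Lambda+\tau w_j/(1+\tau\E e_j),\qquad\text{where }w_j=\Cov(e_j,\lambda)+\E a_j .
\]
These slopes lie in $(0,1)$, so the null action is strictly below the supporting line through the anchor. Hence every best response is a mixture of responses of the following form: weight $\bar q+O(\tau)$ on a paid action $j$ with $w_j\ge\max_{j'}w_{j'}-O(\tau)$, and the rest on the anchor. Under such a response the mean of $G$ is
\begin{equation}\label{eq:payoff}
-\tfrac18\Cov(\psi,\chi)+\bar q\,\E B_j+o(\beta).
\end{equation}
We must show that this is nonpositive.

Draw two independent leaves $v,v'$. Let $p_s$ be the probability that they first differ at level $s$. Let $\pi_s$ be the probability that their price digits differ at some level at most $s$. Define
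\[
\Sigma=\max_{s,d}\,64^{-s}\Cov\big(\sign(d_s-d),\lambda\big).
\]
The next lemma shows that the guards measure how spread out the prices are.

\begin{lemma}\label{lem:spread}
We have $\pi_s\le16\cdot64^s\Sigma/D_s$ for all $s$. If $64^{-s}\Cov(\sign(d_s-d),\lambda)\ge\Sigma/2$ for some $d$, then $\pi_s\ge K^2\Sigma/D_{s-1}$.
\end{lemma}
\begin{proof}
Let $d^*$ be a string of price digits whose price $\lambda^*$ is nearest to $\Lambda$. Call a leaf \emph{off by level $s$} if its first $s$ price digits are not those of $d^*$. Let $O_s=\E[|\lambda_v-\Lambda|;\ v\text{ off by level }s]$.

A leaf that first goes off at level $s$ has $|\lambda_v-\Lambda|\ge D_s/4$, and $\lambda_v-\Lambda$ has the sign of $d_s(v)-d_s^*$. Thus
\[
64^s\Sigma\ge\E[\sign(d_s-d_s^*)(\lambda_v-\Lambda)]\ge O_s-2O_{s-1}.
\]
By induction $O_s\le2\cdot64^s\Sigma$. A leaf is therefore off by level $s$ with probability at most $8\cdot64^s\Sigma/D_s$, which gives the first claim.

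For the second claim, write the covariance in terms of the pair $v,v'$. The hypothesis gives
\[
64^s\Sigma\le2\,\E\big[|\lambda_v-\lambda_{v'}|;\ \text{price digits differ at some level}\le s\big].
\]
Pairs whose price digits first differ at level $s$ contribute at most $2D_{s-1}\pi_s/K^2$ to the expectation, by~\eqref{eq:gap}. If they differ earlier, then some leaf of the pair is off by level $s-1$. A leaf that is not off by that level has price within $D_{s-1}/10$ of $\lambda^*$. So $|\lambda_v-\lambda_{v'}|$ is at most three times the sum, over the off leaves of the pair, of their distances to $\Lambda$. These pairs contribute at most $6O_{s-1}\le12\cdot64^{s-1}\Sigma$. Rearranging proves the claim.
\end{proof}

\begin{lemma}\label{lem:sep}
We have $2\Cov(\psi,\chi)\ge\sum_sD_sp_s-C_1\Sigma$.
\end{lemma}
\begin{proof}
Suppose that $v,v'$ first differ at level $s$, and let $X=W_{s-1}(v_s-v_s')/m$. Then $\chi_v-\chi_{v'}$ is within $2W_s$ of $X$, and $\psi_v-\psi_{v'}$ is within $4W_s$ of $X/2$. Their product is at least
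\[
X^2/2-5|X|W_s-8D_s\ge X^2/4-33D_s .
\]
If $d_s(v)=d_s(v')$, then $|v_s-v_s'|\ge\ell^2$ and $|X|\ge KW_s$, so the product is at least $D_s$. The remaining case has probability at most $\pi_s$. Hence $2\Cov(\psi,\chi)\ge\sum_sD_s(p_s-34\pi_s)$, and Lemma~\ref{lem:spread} applies.
\end{proof}

\begin{lemma}\label{lem:bse}
The quantity~\eqref{eq:payoff} is nonpositive. Hence $\BSE\le1/2$ for every draw.
\end{lemma}
\begin{proof}
\emph{Case 1: $j$ is a bet $(s,l,\varsigma)$.} Comparing with the guards gives $\Sigma\le2\beta$. Let $v^*$ be the most likely leaf, so that $\Pr[v\ne v^*]\le P:=\sum_{s'}p_{s'}$. Compare $j$ with the $h(m-1)$ bets $(s',l',\varsigma)$ having $l'\ne v^*_{s'}$, and sum the inequalities. Writing $\mathrm{Ham}$ for Hamming distance,
\[
\Pr[\xi\ne0,\,v\ne v^*]-\varepsilon hP\le\E[\omega\,\mathrm{Ham}(v,v^*)]\le h(m-1)\,\E[\omega\one[v_s=l]]+o(\beta).
\]
Comparing with $(s,l,-\varsigma)$ gives $\varsigma\,\E\xi\ge-o(\beta)$. Replacing $\sigma_v$ by $\sigma_{v^*}$, we deduce
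\[
\E[-\varsigma\xi\,\one[\sigma_v\ne\varsigma]]\le\Pr[\xi\ne0,\,v\ne v^*]+o(\beta).
\]
Together these give $\E B_j\le\varepsilon hP-C_1\beta+o(\beta)$. By Lemma~\ref{lem:sep} and $\bar q\in[1/2,1]$, the quantity~\eqref{eq:payoff} is at most
\[
(\varepsilon h-D_h/16)P+C_1\beta/8-C_1\beta/2+o(\beta)<0 .
\]

\emph{Case 2: $j$ is a guard at level $s$.} Comparing with the bets and the other guards gives $\Sigma\ge\beta/2$ and $\Cov(e_j,\lambda)\ge\Sigma/2$. Let $P=\sum_{s'<s}p_{s'}$. Let $p$ be the probability that $v,v'$ both have window $c$ and $v_s\ne v_s'$, with $p=0$ for the guard $(s,d,\bot)$. We claim that
\begin{equation}\label{eq:guard}
\pi_s\le3P+p,\qquad\E B_j\le\beta-\tfrac1{16}D_{s-1}p+\tfrac1{32}\sum_{s'}D_{s'}p_{s'}+o(\beta).
\end{equation}

If $j=(s,d,\bot)$, near-optimality of $j$ implies that every window has probability at most $2/3$. Then $P\ge1/3$, and both claims hold.

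Otherwise, near-optimality implies that $c$ has probability $x\ge1/3$. Two leaves both miss $c$ with probability $(1-x)^2\le2x(1-x)\le P$. Leaves that first differ at level $s$ share their window, so $\pi_s\le P+p_s\le2P+p$.

For the second claim, let $t=v_s/m$, and let a subscript $c$ denote conditioning on the window. Since $mt$ is an integer, $\Var_c\,t\ge\mathrm{dist}(\E_ct,\mathbb Z/m)/(2m)$. Near-optimality of $\mu$ and the choice of the grid give $|\mu-\E_ct|\le\frac18\Var_c\,t+O(\zeta)$. Also
\[
\Cov_c(t,\psi_s)=\tfrac12\Var_c\,t+\Cov_c(t,o_s)\ge\tfrac14\Var_c\,t-\Var_c\,o_s .
\]
Therefore
\[
\E B_j\le\beta+m^2D_{s-1}\,x\,\big(-\tfrac18\Var_c\,t+\Var_c\,o_s\big)+o(\beta).
\]
Here $x\Var_c\,t\ge p/(2m^2)$. Two leaves with the same window have the same $o_s\in[-\frac12,\frac12]$ unless they differ at some level $s'\le s-5$. So $x\Var_c\,o_s\le\frac32\sum_{s'\le s-5}p_{s'}$. For such $s'$ we have $m^2D_{s-1}\le D_{s'}/K^8$. This proves~\eqref{eq:guard}.

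By Lemma~\ref{lem:sep}, \eqref{eq:guard} and Lemma~\ref{lem:spread}, the quantity~\eqref{eq:payoff} is at most
\[
\beta+C_1\Sigma-\tfrac1{32}D_{s-1}(P+p)+o(\beta)\le(C_1+2)\Sigma-K^2\Sigma/96+o(\beta)<0 .\qedhere
\]
\end{proof}

\subsection{Every Learner Action Is Exploited}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The optimizer traverses the tree depth-first. At node $u$ it visits only the children $0,\dots,S_u$. At leaf $v$ it plays for up to $R$ rounds. In each, it chooses $\xi=0$ with probability $1-r$ and $\xi=\pm\sigma_v$ with probability $r(1\pm\theta)/2$. It leaves early if the sum of the $\xi$'s at this leaf exceeds $1/(3\theta)=4\sqrt{Rr}$ in absolute value. After the traversal it plays the neutral action.

The expected number of visited leaves is at least $(m/2)^h$. At each leaf the sum of the $\xi$'s has drift at most $\sqrt{Rr}$ and variance at most $Rr$. By Kolmogorov's inequality, the optimizer stays for all $R$ rounds with probability at least $8/9$. So the traversal lasts at least $c_hT$ rounds in expectation.

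Consider a round of the traversal, and condition on the past and on the current leaf $v$. Each $S_{v_{<s}}$ is then uniform on $\{v_s,\dots,m-1\}$, so every $\psi_s(v)$ has mean $0$. In particular, every guard has $\E B_j=\beta$.

The posterior log-odds of $\sigma_v$ are at most $\frac1{3\theta}\ln\frac{1+\theta}{1-\theta}\le1$ in absolute value, so each sign has probability at least $1/4$. Also $\E\omega=r-\varepsilon(1-r)\le0$. Hence every bet has $\E B_j\ge r\theta/4-C_1\beta\ge\beta$.

It follows that the conditional mean of $G$ is at least $\beta-(1-q_v)\beta\ge\beta/2$ against any paid action. It is $q_v\beta\ge\beta/2$ against the anchor, and $1$ against null. By Lemma~\ref{lem:bse}, the gain averaged over the hidden variables is at least
\[
c_h\,T\beta/\ell^6\ge c_h\,\ell^{h/2-6}\sqrt T ,
\]
and some draw attains this.

Finally, take $h\ge7/\eta$, and let $\ell$ be the largest power of two with $C_h\ell^{3h}\le N$, for a sufficiently large $C_h$. Then $\nO\le N$ and $T\ge N^{5/3}\ge C_h\ell^{5h}$. Moreover $\nL\le C_hN^{7/h}\log T$, and the gain is at least $c_hN^{1/6-2/h}\sqrt T$.
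\end{proof}

\end{document}
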